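\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Lo}{{\cal L}_0}

\begin{document}

\title{A short proof of the weighted coercive estimate\\
for the Dirichlet problem for parabolic equations\\
with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

It has been known since the papers \cite{Kr1,Kr2} of N.V.~Krylov that coercive estimates for the equation
\begin{equation}\label{eq}
\Lo u\equiv\partial_tu-a^{ij}(t)D_iD_ju=f
\end{equation}
require no regularity of the coefficients. Let $A(t)=\{a^{ij}(t)\}$ be a real symmetric matrix with measurable entries such that
\begin{equation}\label{ell}
\nu|\xi|^2\le a^{ij}(t)\xi_i\xi_j\le\nu^{-1}|\xi|^2,\qquad \xi\in\R^n,\quad 0<\nu\le1.
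\end{equation}
For $1<p,q<\infty$ consider the spaces $L_{p,q}$ and $\widetilde L_{p,q}$ with the norms
$$
\Big(\int\Big(\int|f|^pdx\Big)^{q/p}dt\Big)^{1/q}
\qquad\mbox{and}\qquad
\Big(\int\Big(\int|f|^qdt\Big)^{p/q}dx\Big)^{1/p},
$$
respectively. The letter $X$ will stand for either of them. Krylov estimated $\partial_tu$ and $D^2u$ by $f$ in $L_{p,q}(\R^n\times\R)$.

Now let (\ref{eq}) hold in $\Pi=\R^n_+\times\R$, where $\R^n_+=\{x=(x',x_n):x_n>0\}$, and let $u=0$ for $x_n=0$. The corresponding weighted estimate is
\begin{equation}\label{main}
\|x_n^\mu\partial_tu\|_X+\|x_n^\mu D^2u\|_X\le C\,\|x_n^\mu f\|_X .
\end{equation}
Krylov \cite{Kr1} obtained it for $X=L_{p,q}$ and $1-1/p<\mu<2-1/p$. The main theorem of V.~Kozlov and A.~Nazarov \cite[Theorem 4]{KN} asserts that it holds in both spaces, for all $p,q\in(1,\infty)$, whenever
\begin{equation}\label{range}
-1/p<\mu<2-1/p .
\end{equation}

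Parts of this theorem are also accessible by other methods, often for more general equations. Dong and Kim \cite{DK1} treat $p=q$ and $\mu>1-1/p$. The theory with Muckenhoupt weights \cite{DK2,DKr} gives mixed norms for $\mu<1-1/p$. Dong and Phan \cite{DP} reach the range (\ref{range}) in $L_{p,q}$, but they need $a^{nj}/a^{nn}$ to have small mean oscillation in time. For the heat equation see \cite{Na,LV}. To our knowledge, none of these results contains the full theorem of \cite{KN}.

In this paper we give a short proof of the full theorem, see Theorem \ref{half}. It rests on the pointwise inequality
\begin{equation}\label{key}
|x_n^\mu D^2u-Th|\le C\,S(Mh),\qquad h=x_n^\mu f .
\end{equation}
Here $T$ is the operator $f\mapsto D^2u$ for the whole space, $M$ is the Hardy--Littlewood maximal operator in the variable $t$, and $S$ is an explicit positive operator in the variable $x$. The boundedness of $S$ reduces to the convergence of a beta integral, which is exactly condition (\ref{range}). Thus both norms, all $p,q,\mu$ and all second derivatives are handled at once. The bounds for the Green function behind (\ref{key}) come from the maximum principle.

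The comparison of the weighted Green kernel with the whole-space kernel is taken from \cite{KN}, where it is traced back to V.A.~Solonnikov. In \cite{KN} the whole-space kernel is truncated, so that a new singular integral has to be studied. The remainder is then treated by derivative estimates up to the fourth order, a H\"ormander condition, interpolation and duality. Finally, $D_nD_nu$ is recovered from the weighted theory of the heat equation. All these steps disappear here. We do not truncate, and we estimate the remainder by its size alone, as Stein \cite{St1} did for singular integrals with radial power weights. The devices in Lemma \ref{local} (barriers, Bernstein's function, and finding the second normal derivative on the boundary from the equation) are classical, see \cite[Ch.~14, 15, 17]{GT}. So is the use of the Fefferman--Stein maximal inequality to bound convolutions in time.

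Apart from textbook facts about equations with smooth coefficients and energy solutions, we quote three results: Krylov's estimate in the whole space, the vector-valued Calder\'on--Zygmund theorem, and the maximal theorem. They are stated as Propositions \ref{krylov}--\ref{max}. No result of \cite{KN} is used.

Sect.~\ref{whole} deals with $T$, and Sect.~\ref{green} with the Green function. The theorem is proved in Sect.~\ref{weighted}, with the help of one lemma from the Appendix. Sect.~\ref{solv} is a supplement, not needed for that proof. It shows that (\ref{main}) holds for every solution whose left-hand side is finite.

\medskip

We sum over repeated indices and write
$$
\rho=\rho(x,y;t,s)=|x-y|+|t-s|^{1/2}
$$
for the parabolic distance, which is a metric on $\R^n\times\R$. For $x^0_n\ge0$ we put
$$
Q_R^+(x^0,t^0)=\{(x,t):\ |x-x^0|<R,\ x_n>0,\ 0\le t^0-t<R^2\}.
$$
The flat part $S_R(x^0,t^0)$ of its boundary is defined by the same conditions with $x_n=0$; it may be empty. A kernel $K$ acts by $Kh(x,t)=\iint K(x,y;t,s)h(y,s)\,dy\,ds$, and functions on $\Pi$ are extended by zero. The dimension $n$ is fixed, and the constants $C$ depend at most on $\nu$, $p$, $q$, $\mu$, unless a subscript says otherwise.

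\section{The singular integral in the whole space}\label{whole}

The fundamental solution $\Gamma$ of $\Lo$ is zero for $t\le s$. For $t>s$ it is
$$
\Gamma(x,y;t,s)=\frac{\exp\big(-\frac14(B^{-1}(x-y),x-y)\big)}{(4\pi)^{n/2}(\det B)^{1/2}},
\qquad B=\int_s^tA(\tau)\,d\tau .
$$
The eigenvalues of $B$ lie between $\nu(t-s)$ and $\nu^{-1}(t-s)$. Hence
\begin{equation}\label{Gamma}
|D_x^\alpha\Gamma|\le C_\alpha(t-s)^{-\frac{n+|\alpha|}2}\exp\Big(-\frac{\nu|x-y|^2}{8(t-s)}\Big)\le C_\alpha\,\rho^{-n-|\alpha|}.
\end{equation}
For $h\in C_0^\infty(\R^n\times\R)$ we put $Th=D^2(\Gamma h)$.

\begin{prop}[\cite{Kr1,Kr2}]\label{krylov}
The operator $T$ is bounded in $L_{p,q}(\R^n\times\R)$ for $1<p,q<\infty$, with a bound depending only on $\nu$, $p$, $q$.
\end{prop}

\begin{prop}[\cite{BCP}, {\cite[Ch.~V, \S3]{GR}}]\label{CZ}
Let $E$ be a Banach space, and let a linear operator be bounded in $L_q(\R^n;E)$ for some $q\in(1,\infty)$. Suppose that, off the support of a compactly supported $h$, it is given by $\int{\cal T}(x-y)h(y)\,dy$, where the operators ${\cal T}(z):E\to E$ satisfy
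$$
\|{\cal T}(z)\|+|z|\,\|D{\cal T}(z)\|\le N|z|^{-n}.
$$
Then it is bounded in $L_p(\R^n;E)$ for every $p\in(1,\infty)$. The bound depends only on $p$, $q$, $N$ and the norm in $L_q(\R^n;E)$.
\end{prop}

The next statement is \cite[Theorem 1]{KN}. We prove it by the same principle as there.

\begin{theorem}\label{space}
The operator $T$ is bounded in $\widetilde L_{p,q}(\R^n\times\R)$ for $1<p,q<\infty$, with a bound depending only on $\nu$, $p$, $q$.
\end{theorem}

\begin{proof}
Take $E=L_q(\R)$. By Proposition \ref{krylov} with $p=q$, each entry of $T$ is bounded in $L_q(\R^n;E)$. Its kernel is the corresponding entry of
$$
({\cal T}(z)\varphi)(t)=\int D^2_x\Gamma(z,0;t,s)\varphi(s)\,ds .
$$
By (\ref{Gamma}) and Young's inequality,
$$
\|D^k{\cal T}(z)\|\le C\int_\R(|z|+|\tau|^{1/2})^{-n-2-k}d\tau=C|z|^{-n-k},\qquad k=0,1.
$$
So Proposition \ref{CZ} applies, and $L_p(\R^n;E)=\widetilde L_{p,q}$.
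\end{proof}

\section{Bounds for the Green function in a half-space}\label{green}

In this section the $a^{ij}$ are smooth and have bounded derivatives. No constant will depend on these derivatives.

\begin{lem}\label{local}
Let $v$ be smooth in the closure of $Q_R^+=Q_R^+(x^0,t^0)$. Suppose that $\Lo v=0$ there and that $v=0$ on $S_R(x^0,t^0)$. Then
\begin{equation}\label{loc}
|v(x^0,t^0)|\le C\,\frac{x^0_n}{R}\,\sup_{Q_R^+}|v|,\qquad
|D^2v(x^0,t^0)|\le\frac C{R^2}\,\sup_{Q_R^+}|v| .
\end{equation}
\end{lem}

\begin{proof}
By scaling we may assume that $R=1$ and $\sup|v|=1$. The centre $(x^0,t^0)$ is omitted from the notation.

Step 1. {\em A barrier}. We claim that $|v|\le Cx_n$ in $Q^+_{1/2}$. Let $(z,\tau)\in Q^+_{1/2}$; only the case $z_n<1/4$ needs a proof. Put $z^0=(z',0)$. In $Q^+_{1/4}(z^0,\tau)\subset Q_1^+$ consider
$$
b(x,t)=|x-z^0|^2+\tau-t+\beta(x_n-x_n^2),\qquad \beta=2n\nu^{-2}.
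$$
We have $\Lo b=-1-2\,{\rm tr}A+2\beta a^{nn}\ge0$. Moreover, $b\ge0$ for $x_n=0$, and $b\ge1/16$ on the rest of the parabolic boundary. The maximum principle gives $|v|\le16b$, so $|v(z,\tau)|\le16\beta z_n$. This proves the claim and the first inequality in (\ref{loc}). It also shows that $|Dv|\le C$ on $S_{1/2}$.

Step 2. {\em Bernstein's function}. Let $w$ be any smooth solution of $\Lo w=0$ in the closure of $Q_r^+$, with no boundary condition. Then
\begin{equation}\label{bern}
\sup_{Q^+_{r/2}}|Dw|\le C_r\Big(\sup_{Q_r^+}|w|+\sup_{S_r}|Dw|\Big),
\end{equation}
where the supremum over the empty set is zero. Indeed, take a smooth $\zeta$, $0\le\zeta\le1$, equal to $1$ in $Q^+_{r/2}$ and to $0$ near $|x-x^0|=r$ and near $t=t^0-r^2$. Since the $D_kw$ are solutions too,
\begin{gather*}
\Lo(w^2)\le-2\nu|Dw|^2,\\
\Lo(\zeta^2|Dw|^2)\le-2\nu\zeta^2|D^2w|^2+C_r\zeta|Dw||D^2w|+C_r|Dw|^2\le C_r'|Dw|^2 .
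\end{gather*}
Thus $\zeta^2|Dw|^2+(2\nu)^{-1}C_r'w^2$ is a subsolution, and (\ref{bern}) follows from the maximum principle.

Step 3. {\em Second derivatives}. Steps 1 and 2 give $|Dv|\le C$ in $Q^+_{1/4}$. For $k<n$ the function $D_kv$ is therefore a bounded solution in $Q^+_{1/4}$, and it vanishes on $S_{1/4}$. The same two steps, rescaled, give $|DD_kv|\le C$ in $Q^+_{1/16}$. On $S_{1/16}$ we have $\partial_tv=0$, so the equation reads
$$
a^{nn}D_nD_nv=-2\sum_{k<n}a^{kn}D_kD_nv .
$$
Hence $|DD_nv|\le C$ on $S_{1/16}$. It remains to apply (\ref{bern}) to $w=D_nv$ with $r=1/16$.
\end{proof}

We recall the classical properties of the Dirichlet Green function $G$ of $\Lo$ in $\Pi$, see \cite[Ch.~IV]{LSU} and \cite[Ch.~3]{Fr}. It has the form $G=\Gamma-H$. For fixed $(y,s)\in\Pi$, the function $H$ is the bounded solution of $\Lo H=0$ in $\Pi$ that vanishes for $t\le s$ and equals $\Gamma$ for $x_n=0$; it is smooth in $\overline\Pi$. We have $0\le G\le\Gamma$. For $f\in C_0^\infty(\Pi)$, the potential $Gf$ is smooth in $\overline\Pi$ and solves the Dirichlet problem for (\ref{eq}). Finally, $G(y,x;-s,-t)$ is the Green function for the coefficients $a^{ij}(-t)$.

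\begin{lem}\label{bounds}
For distinct points $(x,t)$ and $(y,s)$ of $\Pi$,
\begin{equation}\label{G}
G\le\frac{Cy_n}{\rho^{n+1}},\qquad
|D_x^2G|\le\frac{Cy_n}{\rho^{n+3}},\qquad
|D_x^2H|\le\frac C{x_n^2\,y_n^n}.
\end{equation}
\end{lem}

\begin{proof}
Put $R=\rho/4$. All points of $Q_R^+(x,t)$ are at distance at least $\rho/2$ from the pole $(y,s)$. So Lemma \ref{local} applies to $G$ in this cylinder, and $G\le\Gamma\le C\rho^{-n}$ there. The first inequality in (\ref{loc}) gives $G\le Cx_n\rho^{-n-1}$. The same bound for the coefficients $a^{ij}(-t)$ is the first inequality in (\ref{G}). Consequently $G\le Cy_n\rho^{-n-1}$ throughout $Q_R^+(x,t)$, and the second inequality in (\ref{loc}) gives the second one in (\ref{G}).

On the boundary $x_n=0$ we have $\rho\ge y_n$, and so $H=\Gamma\le Cy_n^{-n}$. By the maximum principle, $0\le H\le Cy_n^{-n}$ in $\Pi$. Now apply Lemma \ref{local} to $H$ with $R=x_n/2$, for which $S_R$ is empty.
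\end{proof}

\section{The weighted estimate in a half-space}\label{weighted}

We need one more lemma before the main theorem. Fix $\varepsilon=\frac12(1-\frac1p)$ and define, for $x,y\in\R^n_+$ and $t,s\in\R$, the positive kernel
\begin{equation}\label{K}
{\cal K}(x,y;t,s)=\frac{y_n^{-\varepsilon}}{\rho^{n+2-\varepsilon}}+\frac{x_n^\mu\,y_n^{1-\mu}}{(\rho+x_n+y_n)^{n+3}} .
\end{equation}

\begin{lem}\label{point}
Let the coefficients be as in Sect.~\ref{green}. Let $f\in C_0^\infty(\Pi)$, $u=Gf$ and $h=x_n^\mu f$. Then
\begin{equation}\label{pw}
|x_n^\mu D^2u-Th|\le C\,{\cal K}|h|\qquad\mbox{in }\ \Pi .
\end{equation}
\end{lem}

\begin{proof}
We may differentiate $\Gamma f$ and $\Gamma h$ twice in $x$ under the integral sign, provided that we integrate in $y$ first. Indeed, the inner integral $\int D^2_x\Gamma\,f\,dy=\int\Gamma\,D^2f\,dy$ is bounded, and likewise for $h$. For $Hf$ the differentiation is justified by (\ref{G}). Therefore
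$$
x_n^\mu D^2u-Th=\int\limits_{-\infty}^t\Big(\int\limits_{\R^n_+}{\cal E}\,h(y,s)\,dy\Big)ds,
\qquad {\cal E}=\frac{x_n^\mu}{y_n^\mu}\,D^2_xG-D_x^2\Gamma ,
$$
and it suffices to show that $|{\cal E}|\le C{\cal K}$.

Let $\rho\le y_n/2$. Then $|x_n/y_n-1|\le\rho/y_n\le1/2$. By (\ref{Gamma}) and (\ref{G}),
$$
|{\cal E}|=\Big|\Big(\frac{x_n^\mu}{y_n^\mu}-1\Big)D^2_x\Gamma-\frac{x_n^\mu}{y_n^\mu}D_x^2H\Big|
\le\frac C{y_n\rho^{n+1}}+\frac C{y_n^{n+2}}\le\frac{Cy_n^{-\varepsilon}}{\rho^{n+2-\varepsilon}} .
$$

Let $\rho>y_n/2$. Then $x_n\le y_n+\rho<3\rho$, so $\rho+x_n+y_n<6\rho$. By (\ref{Gamma}) and (\ref{G}) again,
$$
|{\cal E}|\le\frac C{\rho^{n+2}}+\frac{Cx_n^\mu\,y_n^{1-\mu}}{\rho^{n+3}}\le C{\cal K}. \qedhere
$$
\end{proof}

We return to measurable coefficients. As they do not depend on $x$, the operator also has the divergence form $\partial_t-D_ia^{ij}D_j$. So for $f\in C_0^\infty(\Pi)$ the Dirichlet problem has exactly one energy solution that vanishes for large negative $t$, see \cite[Ch.~III]{LSU}. This is the Green potential of $f$, the solution considered in \cite{KN}.

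\begin{theorem}\label{half}
Let the $a^{ij}(t)$ be measurable and satisfy {\rm(\ref{ell})}. Let $1<p,q<\infty$ and $-1/p<\mu<2-1/p$, and let $X$ be $L_{p,q}(\Pi)$ or $\widetilde L_{p,q}(\Pi)$. Then the solution of the Dirichlet problem for {\rm(\ref{eq})} satisfies
$$
\|x_n^\mu\partial_tu\|_X+\|x_n^\mu D^2u\|_X\le C\,\|x_n^\mu f\|_X,\qquad C=C(\nu,p,q,\mu).
$$
More precisely, this holds for $f\in C_0^\infty(\Pi)$, and hence the operator $f\mapsto(\partial_tu,D^2u)$ extends, with the same bound, to all $f$ with $x_n^\mu f\in X$.
\end{theorem}

\begin{proof}
By the equation, it is enough to estimate $D^2u$. The operator $T$ is bounded in $X$ by Proposition \ref{krylov} and Theorem \ref{space}. The operator ${\cal K}$ is bounded in $X$ by Lemma \ref{positive} of the Appendix. For smooth coefficients the estimate now follows from (\ref{pw}).

In the general case let $A_k$ be mollifications of $A$. They satisfy (\ref{ell}) and converge to $A$ almost everywhere. Denote by ${\cal L}_k$ the corresponding operators, and by $u_k$ the solutions with the same $f$. Then
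$$
{\cal L}_k(u_k-u)={\rm div}\big((A_k-A)Du\big).
$$
For each $t_1$, the energy inequality and dominated convergence give
$$
\sup_{t<t_1}\int\limits_{\R^n_+}|u_k-u|^2dx\le C\int\limits_{-\infty}^{t_1}\int\limits_{\R^n_+}|(A_k-A)Du|^2dx\,dt\to0 .
$$
Thus $D^2u_k\to D^2u$ in the sense of distributions. Since $X$ is reflexive, the uniform bound $\|x_n^\mu D^2u_k\|_X\le C\|x_n^\mu f\|_X$ passes to the limit.
\end{proof}

\begin{Rem}
In \cite[Theorem 3]{KN} the bound for $D_{x_n}^2G$ contains a factor that grows like a small negative power of $x_n$. The second inequality in {\rm(\ref{G})} has no such factor, owing to Step {\rm3} of Lemma {\rm\ref{local}}.
\end{Rem}

\section{Solvability of the Dirichlet problem in a half-space}\label{solv}

Here we describe the solutions for general $f$. We keep the assumptions of Theorem \ref{half} and put
$$
P_R=(-R,R)^{n-1}\times(0,R)\times(-R^2,R^2),\qquad \varkappa=\mu+\frac np+\frac2q>0 .
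$$
Let $\mathbb W$ consist of the functions $u$ such that $u,Du\in L_1(P_R)$ for all $R$, the trace of $u$ on $x_n=0$ is zero, and
$$
[u]:=\|x_n^\mu\partial_tu\|_X+\|x_n^\mu D^2u\|_X<\infty .
$$

\begin{lem}\label{poinc}
For $u\in\mathbb W$ and $R>0$ there is a number $c_R$ such that $w=u-c_Rx_n$ satisfies
$$
\int\limits_{P_R}\big(R^{-1}|w|+|Dw|\big)\le C\int\limits_{P_R}x_n\big(|\partial_tu|+|D^2u|\big)\le CR^{n+3-\varkappa}[u].
$$
\end{lem}

\begin{proof}
The second inequality is H\"older's, since $(1-\mu)p'>-1$. For the first one, let $R=1$ and denote the middle integral by $N$. The parabolic Poincar\'e inequality provides an affine function $\ell(x)$ such that $|u-\ell|+|D(u-\ell)|$ has integral at most $CN$ over $P_1\cap\{x_n>1/2\}$. (Use Poincar\'e's inequality in $x$, and note that smooth spatial averages of $u$ and $Du$ have $t$-derivatives bounded by $C\int|\partial_tu|\,dx$.) Apply the inequality
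$$
\int_0^1|g|\,dx_n\le C\int_0^1x_n|g'|\,dx_n+C\int_{1/2}^1|g|\,dx_n
$$
first to $D(u-\ell)$ and then to $u-\ell$. This extends the bound to all of $P_1$. Since $u$ has zero trace, the trace inequality shows that the coefficients of $\ell(x',0)$ are $O(N)$. So we can take $c_1=D_n\ell$.
\end{proof}

\begin{theorem}\label{exist}
For every $f$ with $x_n^\mu f\in X$, equation {\rm(\ref{eq})} has a solution in $\mathbb W$. It is unique up to a constant multiple of $x_n$. Every solution in $\mathbb W$ satisfies {\rm(\ref{main})}.
\end{theorem}

\begin{proof}
{\em Existence}. Approximate $f$ in the weighted norm by functions $f_m\in C_0^\infty(\Pi)$. Subtract multiples of $x_n$ from the corresponding solutions $u_m$, so that $\int_{P_1}u_m=0$. By Theorem \ref{half}, $[u_m-u_l]\to0$. By Lemma \ref{poinc} and the normalization, $u_m$ and $Du_m$ converge in every $L_1(P_R)$. The limit is a solution in $\mathbb W$ and satisfies (\ref{main}).

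{\em Uniqueness}. Let $u\in\mathbb W$ and $\Lo u=0$. Fix $\varphi\in C_0^\infty(\Pi)$ and indices $i,j$. With $G_k$ the Green function of ${\cal L}_k$, put
$$
\psi_k(y,s)=\iint G_k(x,y;t,s)\,D_iD_j\varphi(x,t)\,dx\,dt .
$$
This function is smooth in $\overline\Pi$ and solves ${\cal L}_k^*\psi_k=D_iD_j\varphi$. The first bound in (\ref{G}) gives $|\psi_k|\le C_\varphi y_n$. The second one, after integration by parts, gives $|\psi_k|\le C_\varphi y_nR^{-n-3}$ outside $P_{R/2}$ for large $R$. Both constants are independent of $k$.

Take $w$ from Lemma \ref{poinc}. Let $\zeta$ be a cut-off function equal to $1$ in $P_{R/2}$ and to $0$ in $\Pi\setminus P_R$, with $R|D\zeta|+R^2(|\partial_t\zeta|+|D^2\zeta|)\le C$. For large $R$,
$$
\int_\Pi\varphi\,D_iD_ju=\int_\Pi\zeta w\,{\cal L}_k^*\psi_k=\int_\Pi\psi_k\,{\cal L}_k(\zeta w).
$$
To justify the last equality, first multiply $\psi_k$ by a cut-off in $x_n$ at scale $\delta$ and integrate by parts once. As $|\psi_k|\le C_\varphi x_n$, the extra term is at most $C_\varphi\int_{x_n<\delta}|D(\zeta w)|$, which tends to zero. Then integrate by parts again, using the zero trace of $\zeta w$.

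Since $|{\cal L}_kw|\le C|A-A_k||D^2u|$, we obtain
$$
\Big|\int_\Pi\varphi\,D_iD_ju\Big|\le C_\varphi\int\limits_{P_R}x_n|A-A_k||D^2u|
+\frac{C_\varphi}{R^{n+3}}\int\limits_{P_R}\big(R^{-1}|w|+|Dw|\big).
$$
The first term tends to zero as $k\to\infty$. By Lemma \ref{poinc}, the second is at most $C_\varphi R^{-\varkappa}[u]$. Letting $R\to\infty$, we get $D^2u=0$. Then $\partial_tu=0$, and the boundary condition leaves only $u=cx_n$. The last assertion of the theorem follows, because $[x_n]=0$.
\end{proof}

\section{Appendix. Estimate of a positive integral operator}

We use the maximal operator in the time variable,
$$
Mh(x,t)=\sup_{r>0}\frac1{2r}\int_{t-r}^{t+r}|h(x,s)|\,ds .
$$

\begin{prop}\label{max}
For $1<p,q<\infty$ the operator $M$ is bounded in $\widetilde L_{p,q}$ and in $L_{p,q}$.
\end{prop}

The first assertion is the Hardy--Littlewood theorem for each fixed $x$. The second is the Fefferman--Stein inequality \cite{FS} in $L_q(\R;\ell_p)$. One passes from $\ell_p$ to $L_p$ by approximating with step functions of $x$.

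\begin{lem}\label{positive}
Let $1<p,q<\infty$ and let $\mu$ satisfy {\rm(\ref{range})}. Then the operator with kernel {\rm(\ref{K})} is bounded in $L_{p,q}(\Pi)$ and in $\widetilde L_{p,q}(\Pi)$.
\end{lem}

\begin{proof}
For fixed $x$ and $y$, the kernel is a decreasing function of $|t-s|$. Convolution with such a function is dominated by its integral times the maximal function, see \cite[Ch.~III, \S2.2]{St2}. Hence
$$
{\cal K}|h|\le S(Mh),\qquad\mbox{where}\quad
Sg(x)=\int\limits_{\R^n_+}\Big(\int\limits_\R{\cal K}(x,y;0,s)\,ds\Big)g(y)\,dy .
$$
Together with (\ref{pw}), this is inequality (\ref{key}).

By Proposition \ref{max}, it remains to show that $S$ is bounded in $X$. For this it suffices that $S$ be bounded in $L_p(\R^n_+)$. Indeed, in $L_{p,q}$ we then apply that bound for each $t$. In $\widetilde L_{p,q}$ we apply it after Minkowski's inequality
$$
\|Sg(x,\cdot)\|_{L_q(\R)}\le S\big(\|g\|_{L_q(\R)}\big)(x).
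$$

For $d,\gamma>0$, scaling gives
$$
\int\limits_{\R^{n-1}}\int\limits_\R\big(d+|z'|+|s|^{1/2}\big)^{-n-1-\gamma}ds\,dz'=C_\gamma\,d^{-\gamma}.
$$
We use this with $d=|x_n-y_n|$, $\gamma=1-\varepsilon$ for the first term of ${\cal K}$, and with $d=x_n+y_n$, $\gamma=2$ for the second. The result is
$$
\int\limits_{\R^{n-1}}\int\limits_\R{\cal K}\,ds\,dy'\le C\,k(x_n,y_n),\qquad
k(x_n,y_n)=\frac{y_n^{-\varepsilon}}{|x_n-y_n|^{1-\varepsilon}}+\frac{x_n^\mu\,y_n^{1-\mu}}{(x_n+y_n)^2}.
$$
The operator $S$ is a convolution in $x'$, and $k$ is homogeneous of degree $-1$. So Young's inequality and the substitution $y_n=rx_n$ yield
$$
\|Sg(\cdot,x_n)\|_{L_p(\R^{n-1})}\le C\int_0^\infty k(1,r)\,\|g(\cdot,rx_n)\|_{L_p(\R^{n-1})}\,dr .
$$
Take the $L_p$-norm in $x_n$. By Minkowski's inequality, the norm of $S$ in $L_p(\R^n_+)$ is at most a constant times
$$
\int_0^\infty k(1,r)\,r^{-1/p}dr=\int_0^\infty\frac{r^{-\varepsilon-1/p}}{|1-r|^{1-\varepsilon}}\,dr+\int_0^\infty\frac{r^{1-\mu-1/p}}{(1+r)^2}\,dr .
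$$
The first integral is finite because $0<\varepsilon<1-1/p$. The second is the beta integral ${\rm B}(2-\mu-\frac1p,\,\mu+\frac1p)$, which is finite precisely under condition (\ref{range}).
\end{proof}

\end{document}
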